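\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\sw}{\mathfrak{sl}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Psib}{\boldsymbol{\Psi}}
\newcommand{\Phib}{\boldsymbol{\Phi}}
\newcommand{\Thb}{\boldsymbol{\Theta}}
\newcommand{\wt}{\widetilde}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[An elementary proof of the $Q\wt{Q}$-system]
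{An elementary proof of the $Q\wt{Q}$-system for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the $Q\wt{Q}$-system of Frenkel and Hernandez
in the Grothendieck ring of the category $\cO$ for the Borel subalgebra
of an untwisted quantum affine algebra. The proof is the same in all
types. It rests on the Drinfeld relations and the basic properties of
$\cO$, and it uses no Kirillov--Reshetikhin modules, shifted algebras or
shuffle algebras. It also yields the exact normalizing constant, which
in rank at least two differs from the one in the original statement.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to give a short and elementary proof of the $Q\wt{Q}$-system
in the Grothendieck ring $K_0(\cO)$. Here $\cO$ is the category of
Hernandez and Jimbo \cite{HJ}, which consists of modules over the Borel
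subalgebra of an untwisted quantum affine algebra $U_q(\ghat)$.

Masoero, Raimondo and Valeri \cite{MRV1,MRV2} found this system in their
study of affine opers. For $\g=\sw_2$ it is the quantum Wronskian
relation of \cite{BLZ}, and for $\sw_3$ it appears in \cite{BHK}.
Frenkel and Hernandez \cite[Theorem 3.2]{FH2} discovered that for every
$\g$ it is solved by two families of simple modules $L^+_{i,a}$ and
$X_{i,a}$. Their classes have to be normalized by constants, that is, by
combinations of classes of one-dimensional modules. For simply-laced
$\g$, the identity that we prove reads
\[
\bigl(1-[-\alpha_i]\bigr)
\Bigl([L^+_{i,a}][X_{i,a}]-[-\alpha_i][L^+_{i,aq^2}][X_{i,aq^{-2}}]\Bigr)
=\prod_{j:\,C_{i,j}=-1}[L^+_{j,aq}].
\]
The general statement is Theorem \ref{main}.

In \cite{FH2} the place of the factor $1-[-\alpha_i]$ is taken by the
inverse of the character of $L^+_{i,a}$. The two agree for $\sw_2$. For
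every other $\g$ they differ, and the formula does not hold as printed
there (Remark \ref{norm}). We prove the same equations for the same
modules, in all types, with the only factor for which they are true. The
Bethe Ansatz equations derived in \cite{FH2} do not depend on this
factor.

\medskip

The earlier arguments compute the $q$-character of $X_{i,a}$, and they
draw on a good deal of theory to do so. In \cite{FH2} this module is
approximated by finite-dimensional ones. That requires the structure of
the $q$-characters of Kirillov--Reshetikhin modules, a criterion for
eliminating monomials, a limit theorem, and the simplicity of tensor
products of prefundamental modules. Frenkel, Hernandez and Reshetikhin
\cite[Section 5.8]{FHR} returned to the question and proved a version in
which each class is divided by its own character, the character of
$X_{i,a}$ being left undetermined. Wang \cite{W} treated the twisted
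algebras. The constants were finally computed by Hernandez and Negu\c{t}
\cite{HN}, whose theorem extends to all symmetrizable Kac--Moody
algebras $\g$. They start from the solution of the system for shifted
quantum affine algebras \cite{H}. They carry it over to $\cO$ by means
of the shuffle algebra description of simple modules and the character
formulas of \cite{N1,N2}.

\medskip

Our proof is built on one computation in a highest weight module over
the whole algebra $U_q(\ghat)$. It finds the $\ell$-weights along the top
$\alpha_i$-string and one step away from that string (Lemma \ref{key}).
The rest consists of three short steps.
\begin{enumerate}
\item Dividing the highest $\ell$-weight of $X_{i,a}$ by a shifted copy
of itself gives a module to which the computation applies. Since
$X_{i,a}$ does not depend on the shift, this determines all of its
$\ell$-weights up to constant factors.
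\item The trace of a single commutator relates their multiplicities.
This already gives the system in the form of \cite{FHR}.
\item The constant is read off after twisting the resulting identity by
the antipode. What is needed for this is the same computation, with one
parameter set to zero.
\end{enumerate}
Nothing is assumed about any particular infinite-dimensional module. Even
the formula of \cite{FH1} for the $q$-character of $L^+_{i,a}$ is
obtained along the way.

Several ingredients come from earlier work. The telescoping identity
that leads from the $q$-character of $X_{i,a}$ to the system is due to
\cite{FH2}. So is the idea of bounding this $q$-character by a tensor
product in which one factor has distant spectral parameters. Finding the
monomials first and comparing their multiplicities afterwards is also
the plan of \cite{FHR}. The string in Lemma \ref{key} is a relative of
the explicit module over a shifted algebra given in \cite{H}. We treat
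constants as $\ell$-roots with spectral parameter $0$, following
\cite{N1}. The twist by the antipode is the transpose of the duality of
\cite{HJ}, and it is close to Pinet's functor \cite{P}. As far as we
know, the arguments for steps (1)--(3) are new.

\medskip

Section \ref{back} lists the standard facts that we quote. Section
\ref{system} contains the statement, a discussion of its normalization,
and examples. The proof occupies Section \ref{proof}.

\section{Background on the category $\cO$}\label{back}

We keep the conventions of \cite{FH2}. Accounts of the material in this
section may be found in \cite{HJ} and in \cite[Sections 2--4]{FJMM}.

\subsection{The quantum loop algebra and its Borel subalgebra}\label{alg}

Let $\g$ be a simple Lie algebra with Cartan matrix
$(C_{i,j})_{i,j\in I}$, simple roots $\alpha_i$, highest root $\theta$ and
weight lattice $P$. Put $Q^+=\sum_i\Z_{\geq0}\alpha_i$. Let $d_i$ be the
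coprime positive integers for which $B_{i,j}=d_iC_{i,j}$ is symmetric,
and let $(\alpha_i,\alpha_j)=B_{i,j}$. The number $q\in\C^\times$ is not
a root of unity, and a logarithm of it is fixed. We write $q_i=q^{d_i}$
and $[m]_{q_i}=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$.

Let $\cU=U_q(\ghat)$ be the quantum loop algebra. It has Chevalley
generators $e_i,f_i,k_i^{\pm1}$ for $i\in I\cup\{0\}$, a coproduct with
$\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$, and an antipode $S$. The Borel
subalgebra $\cB$ is the Hopf subalgebra generated by all $e_i$ and
$k_i^{\pm1}$. Both algebras are graded by weight and by degree: $e_i$ has
weight $\alpha_i$ and degree $0$ for $i\in I$, while $e_0$ has weight
$-\theta$ and degree $1$. A subscript will denote a weight component.

The Drinfeld generators of $\cU$ are $x^\pm_{i,m}$, of weight
$\pm\alpha_i$ and degree $m$, and the commuting elements $k_i^{\pm1}$,
$h_{i,s}$ ($i\in I$, $m\in\Z$, $s\neq0$). One has $x^+_{i,0}=e_i$. Put
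\[
\phi_i^\pm(z)=\sum_{m\in\Z}\phi^\pm_{i,m}z^m
=k_i^{\pm1}\exp\Bigl(\pm(q_i-q_i^{-1})\sum_{s>0}h_{i,\pm s}z^{\pm s}\Bigr).
\]
Of the Drinfeld relations we need the following:
\begin{gather}
k_jx^\pm_{i,m}k_j^{-1}=q^{\pm B_{i,j}}x^\pm_{i,m},\qquad
[h_{j,s},x^\pm_{i,m}]=\pm\frac{[sC_{j,i}]_{q_j}}{s}\,x^\pm_{i,m+s},
\label{hx}\\
[x^+_{i,m},x^-_{j,n}]
=\delta_{i,j}\frac{\phi^+_{i,m+n}-\phi^-_{i,m+n}}{q_i-q_i^{-1}},
\label{xx}\\
x^-_{i,n+1}x^-_{i,n}=q_i^{-2}\,x^-_{i,n}x^-_{i,n+1}.
\label{quad}
\end{gather}

Let $\cU^\pm$ be generated by the $x^\pm_{i,m}$, and let $\cU^0$ be the
polynomial ring $\C[k_i^{\pm1}][h_{i,s}]$. Denote their intersections
with $\cB$ by $\cB^\pm$ and $\cB^0$. By \cite{Be}, multiplication gives
isomorphisms
\begin{equation}\label{tri}
\cU\simeq\cU^-\otimes\cU^0\otimes\cU^+,\qquad
\cB\simeq\cB^-\otimes\cB^0\otimes\cB^+.
\end{equation}
Moreover, $\cB^+$ is generated by the $x^+_{i,m}$ with $m\geq0$, and
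$\cB^0$ by the $k_i^{-1}$ and $\phi^+_{i,m}$. The space
$\cB^-_{-\alpha_i}$ is spanned by the $x^-_{i,n}$ with $n\geq1$. The
factors in \eqref{tri} may also be taken in the reverse order. Indeed,
the middle factor can be moved past the others by \eqref{hx}, and by
\eqref{xx} the outer ones commute modulo terms whose $\cU^-$-component
has smaller height. Finally, by \cite{Da},
\begin{equation}\label{cop}
\Delta(\phi_i^+(z))\in\phi_i^+(z)\otimes\phi_i^+(z)
+\Bigl(\sum_{\beta\in Q^+\setminus\{0\}}\cB_{-\beta}\otimes\cB_\beta\Bigr)[[z]].
\end{equation}

\subsection{Simple modules and $q$-characters}\label{cat}

A $\cB$-module $V$ belongs to $\cO$ if it is a direct sum of
finite-dimensional joint eigenspaces of the $k_i$, with weights in a
finite union of translates of $-Q^+$. For $\lambda\in P\otimes\Q$, let
$V_\lambda$ be the subspace on which each $k_i$ acts by
$q^{(\lambda,\alpha_i)}$.

An \emph{$\ell$-weight} is a tuple $\Psib=(\Psi_i(z))_{i\in I}$ of
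invertible power series in $z$. These tuples form a group under
multiplication. For each $\Psib$ there is a unique simple $\cB$-module
$L(\Psib)$ generated by a vector $v$ with $e_iv=0$ and
$\phi_i^+(z)v=\Psi_i(z)v$ for all $i\in I$. For $V$ in $\cO$, let
$V_{\Phib}$ be the joint generalized eigenspace of the $\phi^+_i(z)$ with
eigenvalues $\Phi_i(z)$. The $q$-character of $V$ is the formal sum
$\chi_q(V)=\sum_{\Phib}\dim(V_{\Phib})\,\Phib$. We use three facts from
\cite{HJ}, the last of which extends a result of \cite{FR}.
\begin{itemize}
\item $L(\Psib)$ belongs to $\cO$ if and only if all $\Psi_i(z)$ are
rational.
\item $L(\Psib\Psib')$ is a subquotient of $L(\Psib)\otimes L(\Psib')$.
\item $\chi_q$ is an injective ring homomorphism on $K_0(\cO)$.
\end{itemize}
As usual, an element of $K_0(\cO)$ may be an infinite sum of simple
classes, provided that its weights are bounded as above and each weight
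occurs in finitely many terms.

If $\Psib$ is constant, then $L(\Psib)$ is one-dimensional. We write
$[\lambda]$ for the constant $\ell$-weight
$(q^{(\lambda,\alpha_i)})_{i\in I}$ and also for the class of the
corresponding module. The sums of such classes form a subring $\cE$ of
$K_0(\cO)$, which contains the ordinary characters
$\chi(V)=\sum_\lambda\dim(V_\lambda)[\lambda]$.

For $u\in\C^\times$ put $\Psib^u=(\Psi_i(uz))_{i\in I}$. The module
$L(\Psib^u)$ is the pullback of $L(\Psib)$ by the automorphism which
multiplies elements of degree $m$ by $u^m$. So its $q$-character is
obtained by the substitution $\Phib\mapsto\Phib^u$, and its ordinary
character does not depend on $u$.

\subsection{Simple $\ell$-roots}

For $j\in I$ and $c\in\C$, define the $\ell$-weights $\Psib_{j,c}$ and
$A_{j,c}$ by
\[
(\Psib_{j,c})_l(z)=(1-cz)^{\delta_{j,l}},\qquad
(A_{j,c})_l(z)=q^{B_{j,l}}\,\frac{1-cq^{-B_{j,l}}z}{1-cq^{B_{j,l}}z}
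\qquad(l\in I).
\]
For $c\neq0$ the $A_{j,c}$ are those of \cite{FR}. We allow $c=0$, so
that $\Psib_{j,0}=1$ and $A_{j,0}=[\alpha_j]$.

The $A_{j,c}$ are multiplicatively independent. To see this, suppose
that $\prod A_{j,c}^{n_{j,c}}=1$. Fix $c\neq0$ and put
$n_j(T)=\sum_m n_{j,cq^m}T^m$. Counting zeros and poles gives
$\sum_j(T^{B_{j,l}}-T^{-B_{j,l}})n_j(T)=0$ for all $l$. The matrix of
this system is nondegenerate because $(B_{j,l})$ is, so $n_j(T)=0$. Only
the $[\alpha_j]$ remain, and these are independent.

Hence we may regard the $A_{j,c}^{-1}$ as free commuting variables, and
speak of the degree and the divisors of a monomial in them. A monomial
is \emph{constant} if it involves only the $A_{j,0}^{-1}$.

\section{The $Q\wt{Q}$-system and its normalization}\label{system}

\subsection{Statement}

From now on $i\in I$ is fixed. For $j\neq i$ put
\[
p_j=-C_{i,j},\qquad R_j(z)=\prod_{s=1}^{p_j}\bigl(1-q_i^{2s-p_j}z\bigr).
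\]
For $a\in\C^\times$, let $\wt{\Psib}_{i,a}$ be the $\ell$-weight with
$i$th component $(1-az)^{-1}$ and $j$th component $R_j(az)$ for
$j\neq i$. Set
\[
L^+_{j,a}=L(\Psib_{j,a}),\qquad X_{i,a}=L(\wt{\Psib}_{i,a}),\qquad
\chi_j=\chi(L^+_{j,a})\qquad(j\in I).
\]
Since $q_i=q$ whenever some $p_j>1$, these are the modules of \cite{FH2}.
Their characters have leading term $1$ and are therefore invertible in
$\cE$.

\begin{thm}\label{main}
Let
\[
Q_{j,a}=[L^+_{j,a}],\qquad
\wt{Q}_{i,a}=\bigl(1-[-\alpha_i]\bigr)\Bigl[-\frac{\alpha_i}{2}\Bigr]
[X_{i,aq_i^{-2}}].
\]
For every simple Lie algebra $\g$, every $i\in I$ and every
$a\in\C^\times$, the following holds in $K_0(\cO)$:
\begin{equation}\label{QQ}
\Bigl[\frac{\alpha_i}{2}\Bigr]Q_{i,aq_i^{-1}}\wt{Q}_{i,aq_i}
-\Bigl[-\frac{\alpha_i}{2}\Bigr]Q_{i,aq_i}\wt{Q}_{i,aq_i^{-1}}
=\prod_{j\neq i}\prod_{s=1}^{p_j}Q_{j,aq_i^{2s-p_j-1}}.
\end{equation}
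\end{thm}

For $C_{i,j}=-1,-2,-3$ the inner product equals $Q_{j,a}$,
$Q_{j,aq^{-1}}Q_{j,aq}$ and $Q_{j,aq^{-2}}Q_{j,a}Q_{j,aq^2}$,
respectively. Thus \eqref{QQ} is the system of \cite[Theorem 3.2]{FH2}.

\begin{rem}\label{norm}
(i) Taking ordinary characters in \eqref{QQ}, we get
\begin{equation}\label{charX}
\bigl(1-[-\alpha_i]\bigr)^2\,\chi_i\,\chi(X_{i,a})=\prod_{j\neq i}\chi_j^{p_j}.
\end{equation}
Dividing \eqref{QQ} by \eqref{charX} gives the version of
\cite[Section 5.8]{FHR}.

(ii) The definition of $\wt{Q}_{i,a}$ in \cite{FH2} has $\chi_i^{-1}$ in
place of $1-[-\alpha_i]$. The right-hand side of \eqref{QQ} has an
invertible character, so at most one factor from $\cE$ can make the
relation true. Now the generating vector $v$ of $L^+_{i,a}$ satisfies
$e_0v\neq0$. Otherwise it would be killed by every element of $\cB$ of
positive degree, whereas $\phi^+_{i,1}v=-av$. Hence $[-\theta]$ occurs in
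$\chi_i$, and $\chi_i^{-1}\neq1-[-\alpha_i]$ unless $\g=\sw_2$.
\qed
\end{rem}

\subsection{Examples}

For $\g=\sw_2$ the module $X_{1,a}$ is the negative prefundamental
module, and $\chi_1=(1-[-\alpha_1])^{-1}$. We recover the quantum
Wronskian relation, normalized as in \cite{FH2}.

For $\g=\sw_3$ one has
$\chi_j^{-1}=(1-[-\alpha_j])(1-[-\alpha_1-\alpha_2])$. So \eqref{charX}
gives
\[
\chi(X_{1,a})=\frac{1}{(1-[-\alpha_1])(1-[-\alpha_2])},
\]
the character of a Fock space for two oscillators.

For general $\g$, the constant can be checked against the product formula
of \cite{N2}. For a coweight $\mu$ let
$\chi^\mu=\prod_{\alpha>0}(1-[-\alpha])^{-\max(0,\langle\mu,\alpha\rangle)}$.
The results of \cite{N2,HN} give $\chi_j=\chi^{\omega_j^\vee}$ and
$(1-[-\alpha_i])\chi(X_{i,a})=\chi^{s_i\omega_i^\vee}$. This agrees with
\eqref{charX}, because
$\omega_i^\vee+s_i\omega_i^\vee=\sum_{j\neq i}p_j\omega_j^\vee$ and
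$\alpha_i$ is the only positive root on which $s_i\omega_i^\vee$ is
negative. None of this is used below.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The $q$-characters of $L^+_{j,a}$ and $X_{i,a}$}

For $a\in\C$ and $r\geq0$ put
\[
a_r=aq_i^{-2r},\qquad
M_r=(A_{i,a_0}A_{i,a_1}\cdots A_{i,a_{r-1}})^{-1},\qquad
\chi_{i,a}=\sum_{r\geq0}M_r,
\]
where $M_0=1$. For $j\neq i$ we have $q^{B_{i,j}}=q_i^{-p_j}$, and hence
\begin{equation}\label{shift}
R_j(az)\,(A_{i,a}^{-1})_j(z)
=R_j(az)\,q_i^{p_j}\,\frac{1-aq_i^{-p_j}z}{1-aq_i^{p_j}z}
=q_i^{p_j}R_j(aq_i^{-2}z).
\end{equation}

Our first goal is a new proof of the two formulas below. The first is
from \cite{FH1}, and the second from \cite{FHR}.

\begin{prop}\label{qchar}
Let $\gamma_i=(1-[-\alpha_i])\chi(X_{i,a})$. For $j\in I$ and
$a\in\C^\times$,
\[
\chi_q(L^+_{j,a})=\chi_j\,\Psib_{j,a},\qquad
\chi_q(X_{i,a})=\gamma_i\,\wt{\Psib}_{i,a}\,\chi_{i,a}.
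\]
\end{prop}

We need three lemmas. The first is standard (compare \cite{MY,FJMM}),
and we include its proof. For a polynomial $f=\sum_m f_mt^m\in\C[t]$,
write $x_j(f)=\sum_m f_mx^+_{j,m}$. By the \emph{blocks} of an operator on
$V$ we mean its components $V_{\Phib}\to V_{\Phib'}$.

\begin{lem}\label{arrow}
Let $V$ be in $\cO$. Suppose that some $x^+_{j,m}$, $m\geq0$, has a
nonzero block $V_{\Phib}\to V_{\Phib'}$. Then $\Phib'=\Phib A_{j,c}$ for
some $c\in\C$. Moreover, there is $N\geq1$ such that the corresponding
block of $x_j(f)$ vanishes if and only if $(t-c)^N$ divides $f$.
\end{lem}

\begin{proof}
Let $J$ be the kernel of the map $\C[t]\to\Hom(V_{\Phib},V_{\Phib'})$
which sends $f$ to the block of $x_j(f)$. By \eqref{hx}, for $s>0$ this
map turns multiplication by $s^{-1}[sC_{l,j}]_{q_l}t^s$ into
$\ad h_{l,s}$. The latter has only one eigenvalue on
$\Hom(V_{\Phib},V_{\Phib'})$, namely the difference of the eigenvalues of
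$h_{l,s}$ on $V_{\Phib'}$ and $V_{\Phib}$.

Taking $l=j$ and $s=1$, we see that $J$ is an ideal and that $t$ has only
one eigenvalue $c$ on the nonzero finite-dimensional space $\C[t]/J$. So
$J$ is generated by some $(t-c)^N$. The difference of eigenvalues above
is then $s^{-1}[sC_{l,j}]_{q_l}c^s$, which gives
\[
\frac{\Phi'_l(z)}{\Phi_l(z)}
=q^{B_{j,l}}\exp\Bigl(\sum_{s>0}\bigl(q^{sB_{j,l}}-q^{-sB_{j,l}}\bigr)
\frac{c^sz^s}{s}\Bigr)=(A_{j,c})_l(z).\qedhere
\]
\end{proof}

In this situation we draw an \emph{arrow} from $\Phib$ to $\Phib'$ with
label $(j,c)$. Thus, if $x_j(f)$ kills $V_{\Phib}$, then $f(c)=0$ for
every arrow with label $(j,c)$ that leaves $\Phib$.

Let $V=L(\Psib)$ with $\Psib$ rational. By \eqref{tri} and simplicity,
the only vectors killed by all $x^+_{j,m}$, $m\geq0$, are the multiples
of $v$. So from each $\ell$-weight $\Phib$ of $V$ there is a path of
arrows to $\Psib$, and $\Phib\Psib^{-1}$ is the product of the
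$A_{j,c}^{-1}$ over the labels of this path. We call these products the
\emph{monomials} of $L(\Psib)$.

\begin{lem}\label{first}
Let $a\in\C$ and $b\in\C^\times$. Every monomial of
$L(\Psib_{j,a}\Psib_{j,b}^{-1})$ other than $1$ is divisible by
$A_{j,b}^{-1}$.
\end{lem}

\begin{proof}
Call this module $V=L(\Psib)$. The last arrow of a path starts in some
$V_{-\alpha_l}$, which is spanned by the $x^-_{l,n}v$ with $n\geq1$. By
\eqref{xx}, for $m\geq0$ the vector
$(q_l-q_l^{-1})x^+_{l,m}x^-_{l,n}v$ is $v$ times the coefficient of
$z^{m+n}$ in $\Psi_l(z)$. For $l\neq j$ these coefficients vanish. For
$l=j$ each is $b$ times the preceding one, so $x_j(t-b)$ kills
$V_{-\alpha_j}$. Hence the last label is $(j,b)$.
\end{proof}

\subsection{The main computation}

In the next lemma the value $a=0$ is allowed. The case $a\neq0$ will give
Proposition \ref{qchar}, and the case $a=0$ will give the constant.

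\begin{lem}\label{key}
Let $a\in\C$ and $b\in\C^\times$. For $j\neq i$, let $D_j(z)$ be a
polynomial of degree exactly $p_j$ with $D_j(0)=1$. Let $V=L(\Thb)$,
where
\[
\Theta_i(z)=\frac{1-bz}{1-az},\qquad
\Theta_j(z)=\frac{R_j(az)}{D_j(z)}\quad(j\neq i).
\]
Then each monomial of $V$ either is one of the $M_r$, or is divisible by
some $A_{j,c}^{-1}$ with $j\neq i$, $c\neq0$ and $D_j(c^{-1})=0$.
Furthermore, $\dim V_{-r\alpha_i}\leq1$ for all $r$.
\end{lem}

\begin{proof}
Put $D_j^*(t)=t^{p_j}D_j(t^{-1})$, and note that $D_j^*(0)\neq0$. It is
enough to show that for all $r\geq0$ and $j\neq i$,
\begin{equation}\label{kill}
x_i(t-a_r)\,V_{-(r+1)\alpha_i}=0,\qquad
x_j(D_j^*)\,V_{-r\alpha_i-\alpha_j}=0.
\end{equation}
Indeed, read a path backwards from $\Thb$. By \eqref{kill}, its labels
are $(i,a_0),(i,a_1),\dots$ until a label $(j,c)$ with $j\neq i$ first
appears, and that label satisfies $D_j^*(c)=0$. This is the first
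assertion. Commuting the first relation in \eqref{kill} with $h_{i,1}$
shows that $x^+_{i,m}$ acts on $V_{-(r+1)\alpha_i}$ as $a_r^me_i$. The
$x^+_{j,m}$ with $j\neq i$ vanish on this space. So $e_i$ maps it
injectively to $V_{-r\alpha_i}$, which gives the second assertion.

\smallskip
\emph{The case $a\neq0$.} Every $\Theta_l(z)$ is now finite and nonzero
at $z=\infty$. Choose constants $\kappa=(\kappa_l)_{l\in I}$ with
$\kappa_l^2\Theta_l(\infty)=1$. By \eqref{tri} there is a simple
$\cU$-module $W=\cU^-w$ in which $w$ is killed by all $x^+_{l,m}$,
$m\in\Z$, and $\phi_l^+(z)$, $\phi_l^-(z)$ act on $w$ by the expansions
of $\kappa_l\Theta_l(z)$ at $0$ and $\infty$. Our module $V$ is a
subquotient of $W\otimes L(\kappa^{-1})$. On this product the $e_l$ act
as they do on $W$, and by \eqref{cop} so do the $h_{l,1}$. The same is
then true of all $x^+_{l,m}$ with $m\geq0$. Hence we may prove
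\eqref{kill} with $\cU^-_{-\beta}w$ in place of $V_{-\beta}$.

Let $w_r=(x^-_{i,0})^rw$. We claim that
\begin{equation}\label{string}
x^-_{i,n}w_r=a_r^n\,w_{r+1}\qquad(n\in\Z).
\end{equation}
Since $(1-az)\Theta_i(z)$ is a polynomial,
$(1-az)(\phi_i^+(z)-\phi_i^-(z))w=0$. By \eqref{xx}, the vector
$(x^-_{i,n+1}-ax^-_{i,n})w$ is therefore killed by all $x^+_{l,m}$, so it
is zero. This proves \eqref{string} for $r=0$. If \eqref{string} holds
for $r$, then \eqref{quad} applied to $w_r$ gives
$x^-_{i,n+1}w_{r+1}=a_{r+1}x^-_{i,n}w_{r+1}$, which proves it for $r+1$.

It follows that $\cU^-_{-r\alpha_i}w=\C w_r$. By \eqref{hx} and
\eqref{string}, each $h_{l,s}$, $s\neq0$, acts on $w_r$ by a scalar, and
this scalar decreases by $s^{-1}[sC_{l,i}]_{q_l}a_r^s$ on passing to
$w_{r+1}$. As $e_iw_{r+1}\in\C w_r$, we obtain
\[
[2]_{q_i}\,x^+_{i,1}w_{r+1}=[h_{i,1},e_i]\,w_{r+1}
=[2]_{q_i}\,a_r\,e_iw_{r+1}.
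\]
This is the first relation in \eqref{kill}.

Now let $j\neq i$. The same scalars show that $\phi_j^\pm(z)$ act on
$w_r$ by the two expansions of $\kappa_j(\Thb M_r)_j(z)$. By
\eqref{shift}, this function is a multiple of $R_j(a_rz)/D_j(z)$. So
$D_j(z)(\phi_j^+(z)-\phi_j^-(z))w_r=0$. Since the $x^+_{j,m}$ kill $w_r$,
relation \eqref{xx} turns this into
\[
x_j(D_j^*)\,x^-_{j,n}w_r=0\qquad(n\in\Z,\ r\geq0).
\]
The space $\cU^-_{-r\alpha_i-\alpha_j}w$ is spanned by vectors
$y\,x^-_{j,n}w_s$, where $y$ is a product of generators $x^-_{i,m}$. Such
a product commutes with $x_j(D_j^*)$, and the second relation in
\eqref{kill} follows.

\smallskip
\emph{The case $a=0$.} Keep $b$ and the $D_j$ fixed and let $a$ vary in
$\C$. An element $g\in\cB$ of weight zero acts on $v$ by a scalar
$\langle g\rangle_a$, which is the value at $\Thb$ of the
$\cB^0$-component of $g$ in \eqref{tri}. The Taylor coefficients of $\Thb$
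are polynomials in $a$, and its constant terms are $1$. So
$\langle g\rangle_a$ is a polynomial in $a$. As $V$ is simple, an element
$y\in\cB_{\alpha}$ kills $V_{-\beta}$ if and only if
$\langle g'yg\rangle_a=0$ for all $g\in\cB_{-\beta}$ and
$g'\in\cB_{\beta-\alpha}$. Thus \eqref{kill} amounts to the vanishing of a
family of polynomials in $a$. They vanish for all $a\neq0$, hence also
for $a=0$.
\end{proof}

\subsection{Proof of Proposition \ref{qchar}}

\emph{Step 1: the monomials.} Let $\Psib$ be $\Psib_{j,a}$ or
$\wt{\Psib}_{i,a}$, and fix a monomial $M$ of $L(\Psib)$. For every
$u\in\C^\times$, the module $L(\Psib)$ is a subquotient of
$L(\Psib/\Psib^u)\otimes L(\Psib^u)$. So $M=M'M''$, where $M'$ is a
monomial of the first factor and $M''$ is a monomial of the second.

Observe that for a given $c\neq0$, the variable $A_{l,uc}^{-1}$ divides
$M$ for only finitely many $u$. The monomial $M''$ comes, by the
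substitution $A_{l,c}\mapsto A_{l,uc}$, from one of the finitely many
monomials of $L(\Psib)$ whose degree is at most that of $M$. Hence $M''$
is constant for all but finitely many $u$.

The same observation restricts $M'$. If $\Psib=\Psib_{j,a}$, then by
Lemma \ref{first} either $M'=1$ or $A_{j,ua}^{-1}$ divides $M'$. If
$\Psib=\wt{\Psib}_{i,a}$, then Lemma \ref{key} applies with $b=ua$ and
$D_j(z)=R_j(uaz)$. So either $M'=M_r$ for some $r$, or $M'$ is divisible
by some $A^{-1}_{j,uc}$ with $c=aq_i^{2s-p_j}$, $1\leq s\leq p_j$. In
both cases the second alternative is possible for only finitely many
$u$.

Choosing $u$ outside these finite sets, we conclude that all monomials of
$L^+_{j,a}$ are constant. This is the first formula. We also conclude that
every monomial of $X_{i,a}$ has the form $M_r[-\beta]$ with $r\geq0$ and
$\beta\in Q^+$.

\smallskip
\emph{Step 2: the multiplicities.} Let $V=X_{i,a}$. Fix $r$ and $\beta$,
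and put
\[
\Phib=\wt{\Psib}_{i,a}M_r[-\beta],\qquad
\Phib'=\wt{\Psib}_{i,a}M_{r+1}[-\beta]=\Phib A_{i,a_r}^{-1}.
\]
We show that $\dim V_{\Phib}=\dim V_{\Phib'}$. Let $\pi$ be the
projection onto $V_{\Phib}\oplus V_{\Phib'}$ along the other
$\ell$-weight spaces, and let $E(z)=\sum_{m\geq0}x^+_{i,m}z^{m+1}$. Since
$\pi$ has finite rank, \eqref{xx} gives
\begin{equation}\label{trace}
\frac{\Tr\bigl(\pi(\phi_i^+(z)-k_i)\bigr)}{q_i-q_i^{-1}}
=\Tr\bigl(\pi\,[E(z),x^-_{i,1}]\bigr)
=\Tr\bigl([\pi,E(z)]\,x^-_{i,1}\bigr).
\end{equation}

By Lemma \ref{arrow}, the block of $E(z)$ along an arrow with label
$(i,c)$ is a polynomial divided by a power of $1-cz$. The commutator
$[\pi,E(z)]$ involves only the finitely many arrows with exactly one end
in $\{\Phib,\Phib'\}$. None of these has label $(i,a_r)$. Indeed, the
monomial at its other end would contain $A_{i,a_r}^{-1}$ with exponent
$-1$ or $2$, which Step 1 excludes. Therefore \eqref{trace} is regular at
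$z=a_r^{-1}$, and so is
\[
\Tr\bigl(\pi\phi_i^+(z)\bigr)
=\Phi_i(z)\Bigl(\dim V_{\Phib}
+q_i^{-2}\,\frac{1-a_rq_i^2z}{1-a_rq_i^{-2}z}\,\dim V_{\Phib'}\Bigr).
\]
But $\Phi_i(z)$ is a nonzero multiple of
\[
\frac{1-aq_i^2z}{(1-a_rq_i^2z)(1-a_rz)},
\]
which has a pole at $z=a_r^{-1}$. So the expression in parentheses
vanishes there. Its value is $\dim V_{\Phib}-\dim V_{\Phib'}$.

Thus the multiplicity of $M_r[-\beta]$ does not depend on $r$. In other
words, $\chi_q(X_{i,a})=\gamma\,\wt{\Psib}_{i,a}\chi_{i,a}$ for some
$\gamma\in\cE$. Passing to ordinary characters gives $\gamma=\gamma_i$.
\qed

\subsection{The system up to a constant}

Put
\[
\boldsymbol{\Pi}=\Psib_{i,a}\wt{\Psib}_{i,a}
=\prod_{j\neq i}\prod_{s=1}^{p_j}\Psib_{j,aq_i^{2s-p_j}}.
\]
Then
\begin{equation}\label{top}
[-\alpha_i]\,\Psib_{i,aq_i^2}\wt{\Psib}_{i,aq_i^{-2}}
=\boldsymbol{\Pi}A_{i,a}^{-1}.
\end{equation}
The $i$th component of this identity is the definition of $A_{i,a}$, and
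the others are \eqref{shift}. We also have
$\chi_{i,a}-A_{i,a}^{-1}\chi_{i,aq_i^{-2}}=1$. So by Proposition
\ref{qchar}, both sides of
\begin{equation}\label{almost}
[L^+_{i,a}][X_{i,a}]-[-\alpha_i][L^+_{i,aq_i^2}][X_{i,aq_i^{-2}}]
=\delta\prod_{j\neq i}\prod_{s=1}^{p_j}[L^+_{j,aq_i^{2s-p_j}}]
\end{equation}
have $q$-character $\chi_i\gamma_i\boldsymbol{\Pi}$, if we take
$\delta=\chi_i\gamma_i\prod_{j\neq i}\chi_j^{-p_j}$. As $\chi_q$ is
injective, \eqref{almost} holds in $K_0(\cO)$. Note that $\delta$ is a
power series in the $[-\alpha_j]$.

\subsection{End of the proof}

It remains to show that $\delta=(1-[-\alpha_i])^{-1}$. We do this by
applying a second $q$-character homomorphism to \eqref{almost}.

Consider the opposite algebras $\cB^{\op}\subset\cU^{\op}$, with the same
coproduct. In $\cU^{\op}$ the elements $x^\pm_{j,m}$, $k_j$, $-h_{j,s}$
satisfy \eqref{hx}--\eqref{quad} with $q^{-1}$ in place of $q$, and they
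define the same series $\phi_j^\pm(z)$. The other statements of Section
\ref{alg} persist, since the order in \eqref{tri} may be reversed. So
Lemmas \ref{arrow}, \ref{first} and \ref{key} hold for $\cB^{\op}$ with
$q^{-1}$ in place of $q$. This substitution replaces each $A_{j,c}$ by
its inverse.

For $V$ in $\cO$, let $V^\circ$ be the $\cB^{\op}$-module on the same
space in which $g$ acts as $S(g)$. Both $k_j$ and $q$ have been inverted,
so $(V^\circ)_\lambda=V_\lambda$. The module $L(\Psib)^\circ$ is simple,
because $S$ is bijective on $\cB$. Its highest $\ell$-weight is
$\Psib^{-1}$: by \eqref{cop}, the antipode axiom applied to $v$ reads
$S(\phi_j^+(z))\phi_j^+(z)v=v$. Define
\[
\chi_q^\circ(V)=\sum_{\Phib}\dim\bigl((V^\circ)_{\Phib}\bigr)\,\Phib^{-1}.
\]
This is additive on exact sequences and fixes each $[\lambda]$. It is
also multiplicative. Indeed, $\Delta S=(S\otimes S)\Delta^{\op}$, so by
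\eqref{cop} the series $S(\phi_j^+(z))$ acts on $V\otimes V'$ as
$S(\phi_j^+(z))\otimes S(\phi_j^+(z))$, up to terms which raise the
weight in $V$. Thus $\chi_q^\circ$ is an $\cE$-linear ring homomorphism on
$K_0(\cO)$.

By Lemma \ref{arrow} for $\cB^{\op}$, the quotient
$\chi_q^\circ(L(\Psib))/\Psib$ is a power series in the $A_{j,c}^{-1}$.
Define the \emph{constant part} of such a series by setting
$A_{j,c}^{-1}=0$ for all $c\neq0$. This operation is multiplicative. We
need the constant part for two modules.
\begin{itemize}
\item The module $(L^+_{j,a})^\circ$ has highest $\ell$-weight
$\Psib_{j,0}\Psib_{j,a}^{-1}$. By Lemma \ref{first}, the constant part is
$1$.
\item The module $X_{i,a}^\circ$ has highest $\ell$-weight
$\wt{\Psib}_{i,a}^{-1}$. This is the $\Thb$ of Lemma \ref{key}, with
$0$, $a$, $R_j(az)$ in the roles of $a$, $b$, $D_j(z)$. Here $M_r$ becomes
$[-r\alpha_i]$, and no other monomial is constant or has weight
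$-r\alpha_i$. So the constant part is
$\sum_r\dim(X_{i,a})_{-r\alpha_i}[-r\alpha_i]$. These dimensions are at
most $1$ by Lemma \ref{key} and at least $1$ by Proposition \ref{qchar}.
Hence the constant part is $(1-[-\alpha_i])^{-1}$.
\end{itemize}

Now apply $\chi_q^\circ$ to \eqref{almost}, divide by $\boldsymbol{\Pi}$,
and take constant parts. The first term on the left gives
$(1-[-\alpha_i])^{-1}$. The second is divisible by $A_{i,a}^{-1}$, by
\eqref{top}, and gives $0$. The right-hand side gives $\delta$. Therefore
$\delta=(1-[-\alpha_i])^{-1}$.

Multiplying \eqref{almost} by $1-[-\alpha_i]$ and replacing $a$ by
$aq_i^{-1}$, we obtain \eqref{QQ}. \qed

\end{document}
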